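# Plays Well with Others: The Monads That Compose with Every Monad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exception and writer monads can be composed inside any monad by a distributive law, and reader monads can be composed outside any monad. We prove the converse statements for monads on sets.

A monad composes inside every monad exactly when it has the form $M\times X+E$. A monad with a rank composes outside every monad exactly when it is a reader monad or is inconsistent. Neither result assumes any relation between the laws for different partners.

Reader monads are not the whole answer in other settings. The monads that compose outside all monads in a natural way are exactly the generalised selection monads $X^{HX}$, with $H$ contravariant. The finitary monads that compose outside every finitary monad are exactly the analogues of these over Stone spaces.

## 1 Introduction

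Monads describe computational effects one at a time, whereas programs use several at once. The simplest way to combine monads $S$ and $T$ is to compose their functors. Beck (1969) showed that $TS$ is a monad whenever there is a distributive law
$$ST\Rightarrow TS.$$
We call $S$ the *inner* monad and $T$ the *outer* monad.

A few monads never cause trouble. Exception and writer monads work on the inside whatever $T$ is, and reader monads work on the outside whatever $S$ is (Jones and Duponcheel, 1993). Winitzki observed that the monads $HX\to X$, for a contravariant functor $H$, also work on the outside. He calls them rigid monads. They include the selection monad of Escardó and Oliva (2010). Other constructions of distributive laws place conditions on both monads (Manes and Mulry, 2007; Fujii et al., 2026).

The negative results begin with Plotkin's counterexample (Varacca and Winskel, 2006), and its extensions by Dahlqvist and Neves (2018) and Klin and Salamanca (2018). Zwart and Marsden (2018, 2022) developed general no-go theorems, which rule out a law when both theories contain terms with specified properties. Later work treats containers (Karamlou and Shah, 2024; Purdy and Damato, 2025) and laws over the powerset monad (Goncharov et al., 2026).

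These results leave a basic question open: *which monads can always be composed?* Answering it requires a no-go theorem that assumes nothing about the terms of the given monad. It must also exclude irregular laws, chosen separately for each partner. We prove such theorems on both sides, by building a partner that is large compared with the given monad. A counting argument then forces any law with this partner to behave regularly somewhere.

### 1.1 Contributions

- Theorem 3.1 shows that $S$ composes inside every monad if and only if $SX\cong M\times X+E$, for a monoid $M$ and an $M$-set $E$. There is no size assumption on $S$.
- Theorem 5.1, our main result, classifies outer monads in three settings:
  - A monad with a rank composes outside every monad if and only if it is a reader monad or is inconsistent.
  - A finitary monad composes outside every finitary monad if and only if it is a Stone selection monad.
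  - An arbitrary monad composes outside every monad, naturally in the partner, if and only if it is a discrete selection monad.
- Section 6 applies these results to familiar monads, including the extended Boom hierarchy.

The new content is that these lists are complete. That the listed monads compose is easy, and was largely known. Our proof for outer monads uses classical ideas from the theory of Boolean powers and decomposition operations (Foster, 1953; Bergman, 1991).

## 2 Preliminaries

All monads are on $\mathbf{Set}$, and we assume the axiom of choice.

### 2.1 Monads

We regard elements of $TX$ as terms, and write $x$ for $\eta(x)$. If $C$ is a $T$-algebra and $\sigma:X\to C$, then $t[\sigma]$ is the value of $t\in TX$ under $\sigma$. For $C=TY$ this is substitution. An injection with non-empty domain splits, so $T$ preserves it, and we treat its image under $T$ as an inclusion.

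A monad is **consistent** if distinct variables are distinct terms. There are two inconsistent monads. Both send every non-empty set to $1$.

Let $\rho$ be an infinite regular cardinal. A monad has **rank** $\rho$ if every element of $TX$ comes from $TZ$ for some $Z\subseteq X$ with $|Z|<\rho$. These are the monads presented by a set of operations of arity less than $\rho$ and a set of equations. **Finitary** means of rank $\omega$.

### 2.2 Distributive Laws

A **distributive law** is a natural transformation $\lambda:ST\Rightarrow TS$ satisfying
$$
\begin{aligned}
\lambda\cdot\eta^ST&=T\eta^S &&\text{(unit1)}\\
\lambda\cdot S\eta^T&=\eta^TS &&\text{(unit2)}\\
\lambda\cdot\mu^ST&=T\mu^S\cdot\lambda S\cdot S\lambda &&\text{(mult1)}\\
\lambda\cdot S\mu^T&=\mu^TS\cdot T\lambda\cdot\lambda T &&\text{(mult2)}
\end{aligned}
$$

A **lifting** of $T$ to $S$-algebras makes $TA$ an $S$-algebra for each $S$-algebra $A$. It must do so in such a way that $\eta_A$, $\mu_A$, and $Tf$ for each homomorphism $f$, are homomorphisms.

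**Theorem 2.1 (Beck, 1969).** *Distributive laws $ST\Rightarrow TS$ correspond bijectively to liftings of $T$ to $S$-algebras. The law $\lambda$ sends an algebra $a:SA\to A$ to $Ta\circ\lambda_A$.*

A family of laws $\lambda^S:ST\Rightarrow TS$ is **natural** if $T\gamma\cdot\lambda^S=\lambda^{S'}\cdot\gamma T$ for every monad morphism $\gamma:S\Rightarrow S'$. Equivalently, the liftings commute with restriction of algebras along $\gamma$. Such a family makes $S\mapsto TS$ a functorial monad transformer. Perticone (2025) studies coherent families of laws in general.

## 3 A No-Go Theorem for Inner Monads

Let $M$ be a monoid and $E$ a left $M$-set. The functor $M\times(-)+E$ is a monad with unit $x\mapsto(1,x)$ and multiplication
$$(m,(m',x))\mapsto(mm',x),\qquad (m,e)\mapsto me,\qquad e\mapsto e.$$
Taking $M=1$ gives the exception monads, and taking $E=\emptyset$ gives the writer monads.

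**Theorem 3.1 (No-Go Theorem: Inner Monads).** *The following are equivalent for any monad $S$.*

1. *There is a distributive law $ST\Rightarrow TS$ for every monad $T$.*
2. *There is such a law for every finitary monad $T$.*
3. *$S$ is isomorphic to a monad $M\times(-)+E$.*

The work is in proving that (2) implies (3). We introduce the partner monad, use it to show that each $S$-term depends on at most one variable, and then identify $S$.

### 3.1 The Partner Theory

Let $\Lambda$ be an infinite set. The finitary monad $T_\Lambda$ is presented by unary operations $a_i$ and binary operations $q_i$, for $i\in\Lambda$, with equations
$$a_i(q_i(y,z))=y,\qquad a_j(q_i(y,z))=z\quad(j\ne i).$$
Read from left to right, these rules terminate and have no overlaps, so normal forms are unique. A normal form either has some $q_i$ at its root, or is $r\cdot x$ for a word $r$ in the letters $a_i$ and a variable $x$. A $q_i$ at the root survives substitution and rewriting.

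**Lemma 3.2.** *For every word $r$ there is a term $Q$ with $r\cdot Q=y$. For distinct words $r,r'$ of equal length there is a term $Q$ with $r\cdot Q=y$ and $r'\cdot Q=z$.*

*Proof.* Both claims follow by induction on length. For $r=va_i$, the first is witnessed by $q_i(Q',Q')$, where $v\cdot Q'=y$.

For the second, write $r=va_i$ and $r'=v'a_j$. If $i\ne j$, take $q_i(Q_1,Q_2)$, where $v\cdot Q_1=y$ and $v'\cdot Q_2=z$. If $i=j$, take $q_i(Q',Q')$, where $Q'$ works for $v,v'$. ∎

### 3.2 At Most One Variable

Assume condition (2). Given a law $\lambda:ST\Rightarrow TS$, an element $w\in SX$ and a map $\sigma:X\to TY$, put
$$w\langle\sigma\rangle=\lambda_Y(S\sigma(w))\in TSY.$$
Extend $-\langle\sigma\rangle$ to $TSX$ by substitution. Naturality, (unit2) and (mult2) give
$$w\langle f\rangle=Sf(w)\ \text{ for } f:X\to Y,\qquad w\langle\sigma\rangle\langle\tau\rangle=w\langle x\mapsto\sigma(x)[\tau]\rangle.$$
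When $T=T_\Lambda$ and $u$ assigns a word to each $x\in X$, we abbreviate $w\langle x\mapsto u(x)\cdot x\rangle$ to $w\langle u\rangle$.

Say that $w\in SX$ **ignores** $Y\subseteq X$ if $Sf(w)=Sg(w)$ whenever $f,g:X\to Z$ agree outside $Y$. Otherwise $w$ **depends on** $Y$. The ignored sets are closed under subsets and finite unions.

It suffices to check one pair $f_0,f_1:X\to X\times2$. Here $f_0(x)=(x,0)$, while $f_1(x)=(x,1)$ on $Y$ and $f_1=f_0$ elsewhere. Every other pair is obtained from this one by composing with a common map.

**Lemma 3.3.** *Let $w\in SX$, and fix any law $ST_\Lambda\Rightarrow T_\Lambda S$.*

1. *Each $w\langle u\rangle$ has the form $r\cdot w'$, with $r$ a word and $w'\in SX$.*
2. *If $u(x)$ and $u'(x)$ have equal length for all $x$, and $w\langle u\rangle=w\langle u'\rangle$, then $w$ ignores $\{x: u(x)\neq u'(x)\}$.*

*Proof.* (1) By Lemma 3.2, choose $\tau$ with $u(x)\cdot\tau(x)=x$. Then $w\langle u\rangle\langle\tau\rangle=w$ is a variable of $T_\Lambda SX$. So the normal form of $w\langle u\rangle$ has no $q_i$ at its root.

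(2) Choose $\tau$ with $u(x)\cdot\tau(x)=f_0(x)$ and $u'(x)\cdot\tau(x)=f_1(x)$. Then $Sf_0(w)=w\langle u\rangle\langle\tau\rangle=w\langle u'\rangle\langle\tau\rangle=Sf_1(w)$. ∎

**Lemma 3.4.** *No $w\in SX$ depends on two disjoint sets.*

*Proof.* Suppose $w$ depends on disjoint sets $Y$ and $Y'$. Take $|\Lambda|>|SX|+\aleph_0$. Let $u_i$ be the letter $a_i$ on $Y$ and the empty word elsewhere. Define $u'_j$ in the same way from $Y'$.

By Lemma 3.3, the elements $w\langle u_i\rangle=r_i\cdot w_i$ are pairwise distinct. By the size of $\Lambda$, two indices $i_1\ne i_2$ give the same $w_i$ and words of the same length. Hence $r_{i_1}\ne r_{i_2}$. Writing $w\langle u'_j\rangle=r'_j\cdot w'_j$, we likewise find distinct words $r'_{j_1},r'_{j_2}$ of equal length.

Since $Y$ and $Y'$ are disjoint,
$$w\langle u_i\rangle\langle u'_j\rangle=w\langle u'_j\rangle\langle u_i\rangle.$$
By Lemma 3.3(1), this element is a word applied to a variable. Both $r_i$ and $r'_j$ are prefixes of that word, so one is a prefix of the other. By symmetry, assume $r_{i_1}$ is no longer than $r'_{j_1}$. Then $r_{i_1}$ and $r_{i_2}$ are distinct prefixes of $r'_{j_1}$ of equal length, a contradiction. ∎

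For finitary $S$ the next lemma follows at once. In general we must exclude non-principal ultrafilters.

**Lemma 3.5.** *If $w\in SX$ depends on $X$, then it ignores $X\setminus\{x\}$ for some $x$.*

*Proof.* By Lemma 3.4, the sets on which $w$ depends form an ultrafilter. Suppose it is not principal. Choose a member $Y=\{x_\xi:\xi<\delta\}$ of least cardinality $\delta$, which is infinite. Every tail $\{x_\xi:\xi\ge\xi_0\}$ is in the ultrafilter.

Choose $\gamma$ with $\aleph_\gamma>|SX|+\aleph_0$, and put $\Lambda=\omega_{\gamma+\delta}$. This is the increasing union of the smaller sets $\Lambda_\xi=\omega_{\gamma+\xi}$, for $\xi<\delta$.

Consider the assignments $u$ giving one letter to each element of $Y$, and the empty word elsewhere. Since $|T_\Lambda SX|=|\Lambda|$, some family $(u_l)_{l\in\Lambda}$ realises every possible value $w\langle u\rangle$. Choose $u$ with
$$u(x_\xi)\notin\{u_l(x_\xi):l\in\Lambda_\xi\}\quad\text{for all }\xi<\delta.$$
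For each $l$, the assignments $u$ and $u_l$ differ on a tail. So $w\langle u\rangle\ne w\langle u_l\rangle$ by Lemma 3.3(2), a contradiction. ∎

### 3.3 Proof of Theorem 3.1

Clearly (1) implies (2).

Assume (3). An $S$-algebra is an $M$-set $A$ with an equivariant map $E\to A$. Let $m$ act on $TA$ by $T(m\cdot-)$, and compose $E\to A$ with $\eta_A$. Naturality of $\eta$ and $\mu$ makes this a lifting, proving (1).

Now assume (2). Put $E=S\emptyset$, and let $M$ consist of the elements of $S1$ that depend on $1$.

*The functor.* Suppose $w\in SX$ ignores $X$, and use a law with $T=(-)+\{\bot\}$. We have $w=w\langle\eta\rangle=w\langle x\mapsto\bot\rangle$. The last substitution factors through $T\emptyset$, so $w$ comes from $E$. Conversely, elements coming from $E$ ignore $X$. The map $E\to SX$ is injective, since substituting a constant gives a retraction when $E\ne\emptyset$.

By Lemma 3.5, every other $w$ is $m(x)$ for some $m\in M$ and $x\in X$, and every such $m(x)$ depends on $X$. Mapping $X$ to $1$ recovers $m$. The equation $m(x)=m(x')$ with $x\ne x'$ would make $m$ ignore $1$. Thus $SX\cong M\times X+E$, naturally in $X$.

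*The unit.* If the variable in $S1$ were not in $M$, then $S$ would be inconsistent. For $T=(-)+\{\bot\}$, (unit1) would then factor the two-valued map $T\eta^S_1$ through the singleton $ST1$.

*The multiplication.* It remains to show that $M$ is closed under substitution. Suppose $m,m'\in M$ but $mm'\notin M$. Take $|\Lambda|>|S1|+\aleph_0$ and write
$$m'\langle a_i\rangle=r_i\cdot n_i,\qquad m\langle r_i\rangle=v_i\cdot m_i.$$
By (mult1), $(mm')\langle a_i\rangle=v_i\cdot(m_in_i)$. Since $mm'$ ignores $1$, the left side is the variable $mm'$, so every $v_i$ is empty.

Choose $i\ne j$ such that $n_i=n_j$, $m_i=m_j$, and $r_i,r_j$ have equal length. Lemma 3.3(2) for $m'$ gives $r_i\ne r_j$. But $m\langle r_i\rangle=m\langle r_j\rangle$, contradicting the same lemma for $m$.

So $M$ is a monoid acting on $E$ by substitution, and $S$ is the stated monad. ∎

**Remark 3.6.** The description of the functor used only (unit2) and (mult2). It therefore still holds if we ask only for weak distributive laws in the sense of Garner (2020).

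## 4 Selection Monads

A reader computation returns a value after seeing an environment. The monads of this section allow the set of environments to depend contravariantly on the set of values.

**Definition 4.1.** Let $H$ be a contravariant functor from sets to discrete spaces, or to Stone spaces. Let $TX$ be the set of locally constant maps $HX\to X$. Put $Tf(t)=f\circ t\circ Hf$, and let $\eta(x)$ be the constant map at $x$. Suppose $\theta_X:HX\to HTX$ is natural and continuous, and put
$$\mu(\tau)(h)=\tau(\theta h)(h).$$
If
$$H\eta_X\circ\theta_X=\mathrm{id},\qquad H\mu_X\circ\theta_X=\theta_{TX}\circ\theta_X,$$
we call $T$ a **discrete selection monad** or a **Stone selection monad**, respectively. We use the same names for isomorphic monads.

In the discrete case, $TX=X^{HX}$.

**Proposition 4.2.** *Definition 4.1 gives a monad. In the discrete case there is a natural family of laws $ST\Rightarrow TS$ for all monads $S$. In the Stone case there is such a family for all finitary $S$.*

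*Proof.* Naturality of $\mu$ follows from that of $\theta$. One unit law is immediate, and the other follows from $H\eta\circ\theta=\mathrm{id}$. The two sides of associativity send $\omega\in TTTX$ to $h\mapsto\omega(h')(\theta h)(h)$, with $h'=\theta\theta h$ and $h'=H\mu(\theta h)$ respectively.

For an $S$-algebra $A$, give $TA$ the pointwise structure from $A^{HA}$. Finitary operations preserve local constancy, so this also works in the Stone case. The maps $Tf$ and $\eta$ are homomorphisms. So is $\mu$, since each of its coordinates is a composite of two evaluation maps $TTA\to TA\to A$. Pointwise structures commute with restriction along monad morphisms. ∎

**Example 4.3.**

1. Constant $H$ gives the reader monads $X^R$.
2. For any discrete $H$, put $\theta(h)=H(\mathrm{ev}_h)(h)$, where $\mathrm{ev}_h:TX\to X$ is evaluation. This gives Winitzki's monads. The case $HX=R^X$ is the usual selection monad.
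3. Take $HX=2^X$ with the product topology, and the same formula for $\theta$. This gives a finitary Stone selection monad with $|Tn|=n^{2^n}$. It is not a reader monad.
4. Both inconsistent monads are selection monads of both kinds. Take $HX=\emptyset$ for $X\ne\emptyset$, and let $H\emptyset$ be empty or a point.

## 5 No-Go Theorems for Outer Monads

**Theorem 5.1 (No-Go Theorem: Outer Monads).** *Let $T$ be a monad.*

1. *There is a natural family of laws $ST\Rightarrow TS$, for all $S$ with a rank, if and only if $T$ is a discrete selection monad.*
2. *Suppose $T$ has a rank. There is a law $ST\Rightarrow TS$ for every $S$ with a rank if and only if $T$ is a reader monad or is inconsistent.*
3. *Suppose $T$ is finitary. There is a law $ST\Rightarrow TS$ for every finitary $S$ if and only if $T$ is a Stone selection monad.*

*In (1) and (2), the laws then exist for all monads $S$.*

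Proposition 4.2 proves the "if" directions and the last sentence. For the converses, we may assume that $T$ is consistent and has the stated laws. The proof has three stages.

1. We lift $T$ to a theory of conditionals, in a way that introduces no new values locally.
2. We show that these conditionals coincide with certain operations of $T$ itself, which we call tests.
3. We reconstruct $T$ from its tests.

We call (3) the **finitary case**. There, **small** means finite, and we put $\kappa=\omega$.

We call (1) and (2) the **infinitary case**. There we fix an arbitrary infinite cardinal $\nu$, and **small** means of cardinality at most $\nu$. We choose a regular $\kappa$ exceeding $2^{|Z|}$ and $2^{|TZ|}$ for every set $Z$ with $|Z|\le2^{2^\nu}$.

### 5.1 Coloured Sets

A **coloured set** is a set $K$ with elements $0,1$ and a map $\chi:K\to\{0,1\}$ fixing both. For $|J|<\kappa$, each function $\varphi:2^J\to J+\{0,1\}$ defines a $J$-ary operation on coloured sets. It applies $\varphi$ to the colours of its arguments, and returns the indicated argument or constant. These operations include:

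- the constants, the map $\chi$, and the Boolean operations on colours;
- $\mathsf{if}(c,y,z)$, which returns $y$ if $c$ has colour $1$, and $z$ otherwise;
- $\mathsf{pick}((c_j),(y_j))$, which returns $y_j$ for the first $j$ with $\chi(c_j)=1$, and $0$ if there is none. Here $J$ has a fixed well-order.

Let $\mathbb F$ be the theory with all these operations, and all equations valid in coloured sets. A map of coloured sets is a homomorphism exactly when it preserves $0$, $1$ and $\chi$.

The free $\mathbb F$-algebra on a small set $X$ is
$$FX=\prod_{\chi\in2^X}X_\chi,$$
where $X_\chi$ is $X+\{0,1\}$ coloured by $\chi$. Indeed, every assignment of $X$ in a coloured set factors through some $X_\chi$, and every element of the product is given by an operation.

In an $\mathbb F$-algebra $C$, call $\beta$ **Boolean** if $\chi(\beta)=\beta$. These elements form a $\kappa$-complete Boolean algebra $\mathrm{Bool}(C)$. Write $c\sim_\beta c'$ if $\mathsf{if}(\beta,c,0)=\mathsf{if}(\beta,c',0)$. For a $\kappa$-complete ultrafilter $p$ of $\mathrm{Bool}(C)$, let $C_p$ be the quotient of $C$ by $\bigcup_{\beta\in p}\sim_\beta$.

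**Lemma 5.2.** *Suppose $\kappa=\omega$ or $2^{|C|}<\kappa$. Each $C_p$ is a coloured set, and the maps $C\to C_p$ are jointly injective. Every homomorphism from $C$ to a coloured set factors through one of them. If $\kappa>\omega$, then $\mathrm{Bool}(C)$ is complete and atomic, and the ultrafilters $p$ correspond to its atoms.*

*Proof.* Each $\sim_\beta$ is a congruence, because
$$\mathsf{if}(\beta,\varphi((c_j)_j),0)=\mathsf{if}\big(\beta,\varphi((\mathsf{if}(\beta,c_j,0))_j),0\big)$$
holds in coloured sets. Their union over $p$ is a congruence by $\kappa$-completeness. The quotient has exactly two Boolean elements. So each argument of an operation $\varphi$ has colour $0$ or $1$, and the equations of $\mathbb F$ force $\varphi$ to return the indicated argument or constant.

If $\kappa>\omega$, then $\mathrm{Bool}(C)$ is complete. Expanding $\bigwedge_\beta(\beta\vee\neg\beta)=1$ by distributivity uses operations of arity less than $\kappa$, so it is valid in $C$. The expansion writes $1$ as a join of atoms.

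For $c\ne c'$, the set $\{\beta:c\sim_\beta c'\}$ is a proper ideal. It is closed under joins of fewer than $\kappa$ elements, because
$$\mathsf{if}\big(\textstyle\bigvee_j\beta_j,c,0\big)=\mathsf{pick}\big((\beta_j),(\mathsf{if}(\beta_j,c,0))\big).$$
If $\kappa=\omega$, some ultrafilter avoids this ideal. Otherwise the ideal is principal and misses an atom. This proves joint injectivity.

Finally, a homomorphism $f$ to a coloured set factors through $C_p$ for $p=\{\beta:f(\beta)=1\}$. ∎

### 5.2 A Lifting That Adds No New Values

The **basic algebras** are the small coloured sets and the algebras $FX$ with $X$ small. Each is a product $D=\prod_iK_i$ of fewer than $\kappa$ coloured sets, and its quotients $D_p$ are the projections. Lemma 5.2 applies to $D$, and to any $\mathbb F$-algebra on the set $TD$.

Given a lifting $\tilde T$ of $T$ to $\mathbb F$-algebras, a **probe** of $\tilde TD$ is a homomorphism $\pi:\tilde TD\to K_i$ such that $\pi\circ\eta$ is the $i$th projection.

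The next lemma is the key step. We add to $\mathbb F$ many blocks of operations, each of which can be switched on to pin down one basic algebra. There are too many blocks for a distributive law to notice them all.

**Lemma 5.3.** *There is a lifting $\tilde T$ to $\mathbb F$-algebras such that, for every basic $D$, each quotient map $\tilde TD\to(\tilde TD)_p$ is a probe, up to isomorphism of its codomain.*

*Proof.* Choose a set of representatives of the basic algebras, and a set $\Lambda$ whose size we fix below. For each representative $D$ and each $\alpha\in\Lambda$, add to $\mathbb F$ a separate **block** of symbols. The block has a constant $g$ and, for each $d\in D$, a constant $k_d$ and a unary operation $e_d$. Its equations are
$$
\begin{aligned}
e_d(x)&=\mathsf{if}(g,e_d(x),0), &&\text{(G0)}\\
x&=\mathsf{if}\big(g,\mathsf{pick}((e_d(x))_d,(k_d)_d),x\big), &&\text{(G1)}\\
e_d(\mathsf{if}(c,x,y))&=\mathsf{if}(c,e_d(x),e_d(y)). &&\text{(G2)}
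\end{aligned}
$$
The resulting monad $S$ has rank $\kappa$. Take the law $\lambda:ST\Rightarrow TS$ given by hypothesis.

*Switching blocks off.* A block is **off** if $g$, every $k_d$ and every $e_d$ are constantly $0$. Its equations then hold. So $\mathbb F$-algebras are the same as $S$-algebras with all blocks off.

The lifting preserves this class. The constants remain $0$ because $\eta$ is a homomorphism, and then (G0) makes every $e_d$ equal to $0$. We obtain a lifting $\tilde T$ to $\mathbb F$-algebras.

*Finding an unnoticed block.* Fix $D$. We claim that some block $(D,\alpha)$ can be reinterpreted on $D$ without changing the lifted $\mathbb F$-structure on $TD$. In part (1) of the theorem this holds for every block, by naturality along the inclusion of $\mathbb F$.

In parts (2) and (3), $T$ has some rank $\rho$. For an $S$-algebra $a:SD\to D$, the lifted operation $\varphi$ sends a tuple $\bar t$ in $TD$ to
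$$Ta\big(\lambda_D(\varphi(\bar t))\big).$$
The element $\lambda_D(\varphi(\bar t))\in TSD$ comes from fewer than $\rho$ elements of $SD$. Represent each of these by a term, which has fewer than $\kappa$ symbols. The number of pairs $(\varphi,\bar t)$ does not depend on $\Lambda$. So the number of blocks occurring in all these terms has a bound independent of $\Lambda$.

Take $\Lambda$ larger than these bounds for all representatives $D$. Then some block $(D,\alpha)$ does not occur, proving the claim.

*Switching that block on.* On $D=\prod_iK_i$, put $g=1$ and $k_d=d$. Let the $i$th coordinate of $e_d(x)$ be $1$ if $x_i=d_i$, and $0$ otherwise. Keep all other blocks off. Equations (G0)–(G2) hold, so we have an $S$-algebra. Its lifting $C$ has underlying $\mathbb F$-algebra $\tilde TD$.

Fix $p$. The homomorphism $D\to C\to C_p$ factors through some $K_i$. We show that $K_i\to C_p$ is bijective.

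In $C$ we have $g=1$ and $k_d=\eta(d)$. So (G1) says that each element of $C_p$ is the image of some $d$, giving surjectivity.

Suppose $\eta(d)\sim_\beta\eta(d')$ with $\beta\in p$. Applying $e_d$ and (G2) shows that $e_d(\eta d)$ and $e_d(\eta d')$ agree in $C_p$. The first is $1$, and the second is $\eta(e_d(d'))$. So the $i$th coordinate of $e_d(d')$ is $1$, which means $d_i=d'_i$. This gives injectivity. ∎

Fix this lifting. By Lemma 5.2, for every basic $D$:

- **(P1)** The probes of $\tilde TD$ are jointly injective.
- **(P2)** Every homomorphism from $\tilde TD$ to a coloured set factors through a probe.

A **composite algebra** is an algebra for the monad $\tilde T$. It carries both $\mathbb F$-operations and $T$-operations. Every $\tilde TA$ is one, and $UX=\tilde TFX$ is the free one on $X$. A map $\sigma:X\to C$ into a composite algebra extends to $\sigma^*:UX\to C$, preserving both kinds of operation.

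**Corollary 5.4.** *Let $\pi$ be an $\mathbb F$-homomorphism from a composite algebra $C$ to a coloured set. If $Y$ is small, $t\in TY$ and $\sigma:Y\to C$, then*
$$\pi(t[\sigma])\in\pi\sigma(Y)\cup\{0,1\}.$$

*Proof.* By (P2), $\pi\sigma^*=\iota\pi'$ for a probe $\pi':UY\to Y_\chi$ and a homomorphism $\iota$. We have $\iota(y)=\pi\sigma(y)$ for $y\in Y$, and $\iota$ preserves $0$ and $1$. Now apply $\pi\sigma^*$ to $t$. ∎

### 5.3 Tests

The lifting involved many choices. The next definition refers only to $T$.

**Definition 5.5.** A **test** on a set $X$ is a term $b\in T(X+\{y,z\})$, written $b(y,z)$ with its parameters $X$ suppressed, such that
$$b(y,y)=y,\qquad b(b(y,z),w)=b(y,w)=b(y,b(z,w)).$$
Write $B(X)$ for the set of tests on $X$.

We show that every test is a conditional, and then that every conditional is a test.

**Lemma 5.6.** *Let $b$ be a test on a small set. In every composite algebra, and for all values of the parameters, $b(1,0)$ is Boolean and*
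$$b(u,v)=\mathsf{if}(b(1,0),u,v).$$

*Proof.* Let $b\in B(X)$. It suffices to work in the free algebra $U(X+V)$, where $V=\{y,z,y',z'\}$, with $u=y$ and $v=z$. Let $\pi$ be a probe. By Corollary 5.4,
$$\text{if }\pi b(u,v)\in V,\text{ then }\pi b(u,v)\in\{\pi u,\pi v\}.\tag{$*$}$$

For distinct $s,s'\in V$, the test equations give
$$s=b(b(s,s'),b(s',s)),\qquad s'=b(b(s',s),b(s,s')).$$
By $(*)$, $\{\pi b(s,s'),\pi b(s',s)\}=\{s,s'\}$. So $\pi b$ returns its first argument on both orderings of the pair $\{s,s'\}$, or its second argument on both.

Suppose it returns the first, and let $s''$ be a third element of $V$. From $b(s,s')=b(b(s,s''),s')$ and $(*)$ we get $\pi b(s,s'')=s$. It follows that $\pi b$ returns the first argument on all pairs of distinct elements of $V$, or the second argument on all of them.

Let $\sigma$ fix $X,y,z$ and send $y',z'$ to $1,0$. By (P2), $\pi\sigma^*=\iota\pi'$ for a probe $\pi'$. Since $\iota$ fixes $y$ and $z$, we have $\pi'b(y,z)=\pi b(y,z)$. So $\pi$ and $\pi'$ select the same side. Hence
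$$\pi b(1,0)=\iota\pi'b(y',z')$$
equals $1$ when $\pi b(y,z)=y$, and equals $0$ when $\pi b(y,z)=z$. Both assertions now hold under every probe, and (P1) finishes the proof. ∎

Let $A$ be a small set with at least two elements. Choose distinct $0,1\in A$, and give colour $1$ to the element $1$ only. For a small set $V$, colour $A+V$ by giving all of $V$ colour $0$.

**Lemma 5.7.** *Let $(\beta_i)_{i\in I}$ be a small family of Boolean elements of $\tilde TA$. There is a term $c\in T(A+I)$ such that*
$$c((u_i)_i)=\mathsf{pick}((\beta_i),(u_i))$$
*for every small $V$ and all $u_i\in\tilde T(A+V)$ with $\chi(u_i)=0$.*

*Proof.* Let $y_i$ denote the variables in the summand $I$. Put $c=\mathsf{pick}((\beta_i),(y_i))$ in $\tilde T(A+I)$, whose underlying set is $T(A+I)$.

Let $\sigma:A+I\to\tilde T(A+V)$ fix $A$ and send $y_i$ to $u_i$. Its composite with any probe preserves $0$, $1$ and $\chi$. By (P1), $\sigma$ is a homomorphism. Therefore $t\mapsto t[\sigma]$, which is $\mu\circ\tilde T\sigma$, is a homomorphism. It fixes each $\beta_i$ and sends $y_i$ to $u_i$, which gives the formula. ∎

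### 5.4 Recovering the Monad

Consider the following two statements about a set $X$. Neither mentions $\nu$ or the lifting.

- **(R1)** $B(X)$ is a Boolean algebra with top $y$, bottom $z$, and
$$\neg b=b(z,y),\qquad b\wedge b'=b(b'(y,z),z).$$
In the infinitary case it is complete and atomic.

Given (R1), let $HX$ be the Stone space of $B(X)$ in the finitary case, and its discrete set of atoms in the infinitary case. We identify tests with clopen subsets of $HX$.

- **(R2)** $TX$ is in bijection with the locally constant maps $HX\to X$. Variables correspond to constant maps, and $b(u,v)$ agrees with $u$ on $b$ and with $v$ off $b$.

**Lemma 5.8.** *Statements (R1) and (R2) hold for every set with at least two elements.*

*Proof.* First let $A$ be small, and coloured as above. By Lemma 5.6, $b\mapsto b(1,0)$ maps $B(A)$ to $\mathrm{Bool}(\tilde TA)$. It is injective, because $b=\mathsf{if}(b(1,0),y,z)$ in $\tilde T(A+\{y,z\})$.

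Given a Boolean $\beta$, apply Lemma 5.7 to $(\beta,\neg\beta)$. We obtain a term $b$ with $b(u,v)=\mathsf{if}(\beta,u,v)$ whenever $u,v$ have colour $0$. The result again has colour $0$, so $b$ satisfies the test equations. Lemma 5.6 now gives
$$\mathsf{if}(\beta,y,z)=\mathsf{if}(b(1,0),y,z).$$
Every probe of $\tilde T(A+\{y,z\})$ distinguishes $y$ from $z$, so $\beta=b(1,0)$ by (P1).

Thus $B(A)\cong\mathrm{Bool}(\tilde TA)$. By Lemma 5.6, the operations in (R1) correspond to the Boolean operations. This proves (R1).

Each $p\in HA$ determines a probe $\pi_p:\tilde TA\to A$. Send $t\in TA$ to the map $p\mapsto\pi_p(t)$. This map is locally constant, since $\pi_p(t)=a$ means that $t\sim_\beta a$ for some $\beta\in p$. The assignment is injective by (P1). It is surjective, because the map with value $a$ on $\beta_a$ comes from $\mathsf{pick}((\beta_a),(a))$. Lemma 5.6 gives the action of tests, proving (R2).

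In the infinitary case, every set is small for some $\nu$, so we are done.

In the finitary case, an infinite $X$ is the directed union of its finite subsets with at least two elements. Both $TX$ and $B(X)$ are the corresponding directed unions. So is the set of locally constant maps $HX\to X$, since these are finite partitions of $1$ in $B(X)$ labelled by $X$. The bijections in (R2) are compatible with inclusions, because $t$ has value $x$ throughout $b$ exactly when $b(t,x)=x$. Both statements therefore pass to $X$. ∎

A substitution $\sigma:X\to TY$ acts on parameters, giving a map $B(\sigma):b\mapsto b[\sigma]$ from $B(X)$ to $B(Y)$. It preserves the operations in (R1).

**Lemma 5.9.** *Statements (R1) and (R2) hold for all sets. In the infinitary case, every $B(\sigma)$ preserves arbitrary joins.*

*Proof.* We start with joins, for $\sigma:A\to TY$ where $A$ and $Y$ have at least two elements. Let $(b_i)_{i\in I}$ be the atoms of $B(A)$. It suffices to show that the $b_i[\sigma]$ have join $1$.

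Choose $\nu$ so that $A$, $Y$ and $I$ are small. Apply Lemma 5.7 to the elements $b_i(1,0)$. Exactly one of them is $1$ under each probe, so the resulting term satisfies
$$c\big((b_i(y,z))_i\big)=y$$
in $T(A+\{y,z\})$. This equation still holds after substituting $\sigma$ for the parameters.

Suppose a non-zero test $b\in B(Y)$ is disjoint from every $b_i[\sigma]$. Colour $Y$ as above, and choose a probe $\pi$ of $\tilde T(Y+\{y,z\})$ with $\pi b(y,z)=y$. By Lemma 5.6, $\pi(b_i[\sigma](y,z))=z$ for all $i$. Corollary 5.4 gives $\pi\sigma(a)\in Y$ for all $a\in A$. Applying it again to the substituted equation gives $y\in Y\cup\{z\}$, a contradiction.

For arbitrary $X$, the set $B(X)$ is the equaliser of the two maps $B(X+2)\to B(X+2+2)$ induced by the inclusions. Indeed, if a test is equalised, substituting $y$ for the second pair of new parameters shows that it lies in $T(X+\{y,z\})$.

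So $B(X)$ is a subalgebra of $B(X+2)$. In the infinitary case it is closed under all joins, and is therefore complete and atomic. Each $B(\sigma)$ is a restriction of the corresponding map $B(X+2)\to B(Y+2)$, so it preserves joins.

It remains to prove (R2) for $|X|\le1$. The homomorphism $\eta:1\to\tilde T1$ forces $0=1$ in $\tilde T1$, and hence $T1=1$. Consistency then gives $T\emptyset=\emptyset$, since a constant would equal a variable. It also makes $B(\emptyset)$ non-trivial, so $H\emptyset\ne\emptyset$. Thus (R2) holds in both cases. ∎

**Proposition 5.10.** *The monad $T$ is a Stone selection monad in the finitary case, and a discrete selection monad in the infinitary case.*

*Proof.* By duality and Lemma 5.9, each $\sigma:X\to TY$ induces a continuous map $H\sigma:HY\to HX$. This makes $H$ a contravariant functor on the Kleisli category of $T$, and hence on sets. We claim that
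$$t[\sigma](h)=\sigma(x)(h),\qquad\text{where }x=t(H\sigma(h)).\tag{$**$}$$
Let $b=t^{-1}(x)\in B(X)$. By (R2), $b(t,x)=x$. Substitution gives
$$b[\sigma]\big(t[\sigma],\sigma(x)\big)=\sigma(x).$$
Since $H\sigma(h)\in b$, we have $h\in b[\sigma]$. Evaluating at $h$ proves $(**)$.

Taking $\sigma=\eta\circ f$ gives $Tf(t)=f\circ t\circ Hf$. Now let $\varepsilon_X$ be the identity of $TX$, viewed as a Kleisli map from $TX$ to $X$, and put $\theta_X=H\varepsilon_X$. Then $(**)$ gives $\mu(\tau)(h)=\tau(\theta h)(h)$.

In the Kleisli category, with functions viewed as Kleisli maps,
$$\varepsilon_Y\circ Tf=f\circ\varepsilon_X,\qquad\varepsilon_X\circ\eta_X=\mathrm{id},\qquad\varepsilon_X\circ\mu_X=\varepsilon_X\circ\varepsilon_{TX}.$$
Applying $H$ gives the naturality of $\theta$ and the two equations of Definition 4.1. ∎

This proves parts (1) and (3) of Theorem 5.1.

### 5.5 A Rank Leaves Only Readers

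The following proposition, together with Proposition 5.10, proves part (2).

**Proposition 5.11.** *A consistent discrete selection monad with a rank is a reader monad.*

*Proof.* Let $TX=X^{HX}$ have rank $\rho$. Fix a set $Y$, an element $y_0\in Y$, and $h_0\in HY$. Put $X=Y\times\rho$, let $r:X\to Y$ be the projection, and put $h=Hr(h_0)$.

Choose $t\in X^{HX}$ taking one value at $h$ and a different value everywhere else. It comes from a subset $i:Z\hookrightarrow X$ with $|Z|<\rho$, so it factors through $Hi$. Therefore $Hi(h')=Hi(h)$ implies $h'=h$. In particular, $Hg(h)=h$ for every $g:X\to X$ that fixes $Z$ pointwise.

Choose $k\in\rho$ such that $Y\times\{k\}$ misses $Z$, and put $s(y)=(y,k)$. Let $g$ fix $Z$ and send everything else to $(y_0,k)$. Then
$$h_0=Hs(h)=Hs(Hg(h))=H(r\circ g\circ s)(h_0).$$
The map $r\circ g\circ s$ is constant at $y_0$. So $H$ sends this constant map to the identity, and $H1\to HY$ is a bijection for every non-empty $Y$.

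Identify these sets with $R=H1$. The equation $H\eta\circ\theta=\mathrm{id}$ makes $\theta$ the identity of $R$, so $\mu(\tau)(h)=\tau(h)(h)$. Consistency gives $R\ne\emptyset$. Hence $H\emptyset\ne\emptyset$ and $T\emptyset=\emptyset$. Thus $T$ is the reader monad on $R$. ∎

## 6 Case Study: Familiar Monads

An equation is **regular** if the same variables occur on both sides.

**Corollary 6.1.** *Let $T$ be a consistent finitary monad with a law $ST\Rightarrow TS$ for every finitary $S$. Then $T1=1$, and each finite set $Tn$ with $n\geq 1$ has cardinality a power of $n$. If $T$ is presented by regular equations, it is the identity monad.*

*Proof.* The first two claims follow from (R2).

In a regular theory, equal terms contain the same variables. If a test contained both $y$ and $z$, then $b(b(y,z),w)$ would contain $z$, while $b(y,w)$ would not. So every test omits one of them, and $b(y,y)=y$ makes it equal to $y$ or $z$. Thus each $HX$ is a point, and $TX=X$. ∎

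**Example 6.2 (The Boom Hierarchy).** The sixteen theories in the extended Boom hierarchy of Zwart and Marsden are regular, and each has a term depending on two variables. The same holds for the theory of the finite distribution monad. Each of these monads therefore has a finitary partner that it cannot compose inside, and another that it cannot compose outside.

**Corollary 6.3.** *The identity is the only monad that composes with every finitary monad on both sides.*

*Proof.* By Theorem 3.1, such a monad is $M\times(-)+E$. It also lifts to Boolean algebras. Its unit at the trivial Boolean algebra is a homomorphism, so $M+E$ is a Boolean algebra in which $0=1$. Hence $M=1$ and $E=\emptyset$. ∎

**Remark 6.4.** No effective classification is possible for individual pairs of monads. The last argument shows that the writer monad of a group $G$ lifts to Boolean algebras exactly when $G$ is trivial. Triviality of finitely presented groups is undecidable (Rabin, 1958). So the existence of a distributive law between two finitely presented theories is undecidable.

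## 7 Conclusion and Future Work

The monads that always compose on the inside are the writer monads with exceptions. Among monads with a rank, those that always compose on the outside are the readers and the inconsistent monads. For finitary partners, or for natural families of laws, the outer monads are the selection monads of Section 4. For monads with a rank, the existence of a separate law for each partner already implies the existence of a natural family.

We leave two questions open. First, Theorem 5.1 does not cover an outer monad without a rank whose laws are not assumed natural. The counting step in Lemma 5.3 is the only place where we needed one of these two assumptions. Second, our theorems concern distributive laws. We do not know which monads have the weaker property that their composite with every monad carries some monad structure.
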